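\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cp}{C_{\varphi}}
\newcommand{\Ht}{{\mathscr{H}}^2}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A formula for approximation numbers]{A formula for the approximation numbers of composition operators with Dirichlet series symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

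\begin{abstract}
Every Dirichlet series $\varphi$ that maps the right half-plane into the half-plane $\Real s>1/2$ generates a bounded composition operator $\Cp$ on the Hilbert space $\Ht$ of Dirichlet series with square-summable coefficients. Two-sided estimates for the approximation numbers $a_n(\Cp)$ are obtained for all such symbols, bounded or not, and involving any number of primes. One multiplies the boundary distribution of $\varphi$ by $n^{1-2\Real s}$, deletes $n$ Whitney boxes in the best possible way, and takes the Carleson norm plus $1/n$ times the mass of what is left. It is shown that the result is $a_n(\Cp)^2$, up to constants and logarithmic changes of the index. The estimate of $a_n(\Cp)$ from below carries an error $O(n^{-2})$, which is absent for almost every dilate of $\varphi$ and, on the Riemann hypothesis, for every $\varphi$. The operators $\Cp$ of trace class are characterized, unconditionally and without logarithmic loss. For each $p<1$, in contrast, membership in the Schatten class $S_p$ is shown to depend on Diophantine properties of the range of $\varphi$. The proofs rely on a Bessel system of Dirichlet polynomials adapted to the whole half-plane and on the large sieve applied to quotients of primes.
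\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\Ht$ be the Hilbert space of Dirichlet series $f(s)=\sum_{m\ge1}b_mm^{-s}$ with $\|f\|^2:=\sum|b_m|^2<\infty$, and set $\C_\theta:=\{s=\sigma+it:\sigma>\theta\}$. Gordon and Hedenmalm \cite{GH} found all bounded composition operators $\Cp f=f\circ\varphi$ on $\Ht$. Their symbols have the form $\varphi(s)=c_0s+\sum_{m\ge 1}c_mm^{-s}$ with $c_0$ a nonnegative integer. This paper is about the case $c_0=0$. Accordingly, a \emph{symbol} will be a Dirichlet series that converges uniformly in $\C_\delta$ for each $\delta>0$ and maps $\C_0$ into $\C_{1/2}$. Our aim is to determine, for an arbitrary symbol, the approximation numbers
\[ a_n(\Cp):=\inf\{\|\Cp-R\|:\ \operatorname{rank}R<n\}. \]
As usual, an operator is in the Schatten class $S_p$ if these numbers form an $\ell^p$ sequence.

The problem goes back to Queff\'elec and Seip \cite{QS}. They proved that the decay is at most exponential for nonconstant symbols, and they found its rate, up to logarithms, for linear symbols in $d$ variables whose range touches the line $\sigma=1/2$. They also exhibited an unbounded symbol whose range stays away from this line and for which nevertheless $a_n(\Cp)\gg n^{-A}$ for some $A$. At the end of their paper they asked for estimates for more general symbols. They singled out the unbounded ones, for which the lack of a description of the Carleson measures for $\Ht$ stands in the way.

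Further regular symbols were treated by Bayart and Brevig \cite{BB}; see \cite{BQS} for $\mathscr H^p$ and \cite{BP3} for $c_0\ge1$. Brevig and Perfekt \cite{BP2} characterized compactness by means of a mean counting function, and Andersson \cite{An} computed the essential norm. The work closest to ours is that of Bayart and Kouroupis \cite{BK}. They described membership in $S_p$ for $p\ge2$ when $\Imag\varphi$ is bounded, and, through multiple integrals of the zeta function, for even integers $p$ in general. We are not aware of published two-sided estimates of $a_n(\Cp)$ for general symbols. In the unit disc, results of this generality are due to Luecking \cite{Lu} and to El-Fallah and El Ibbaoui \cite{EE}.

Our formula involves the pullback measure $\mu$ of $\varphi$. This is the distribution, under Haar measure on $\T^\infty$, of the boundary function of the Bohr lift of $\varphi$. It is a probability measure on $\overline{\C_{1/2}}$. A Carleson square $Q$ is a closed square in $\overline{\C_{1/2}}$ with a side, of length $\ell(Q)$, on the line $\sigma=1/2$, and we write $\|\nu\|_{\mathcal C}:=\sup_Q\nu(Q)/\ell(Q)$. For a half-open dyadic interval $I\subset\RR$ with $|I|\le1$, set
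\[ W_I:=\{\sigma+it:\ |I|/2<\sigma-1/2\le|I|,\ t\in I\}. \]
These sets and the unit squares $\{j<\sigma-1/2\le j+1,\ k\le t<k+1\}$, where $j\ge 1$ and $k$ are integers, form a partition of $\C_{1/2}$. We call them \emph{Whitney boxes}. Define
\begin{equation}\label{alpha}
\alpha_n(\varphi)^2:=\inf_F\Big(\big\|n^{1-2\sigma}\mu|_{F^c}\big\|_{\mathcal C}+\int_{F^c}n^{-2\sigma}\,d\mu\Big),
\end{equation}
where $F$ runs over the unions of at most $n$ Whitney boxes and $F^c=\overline{\C_{1/2}}\setminus F$. The sequence $\alpha_n(\varphi)$ is nonincreasing. With $\Sigma_k:=\{\sigma\ge1/2,\ k\le t<k+1\}$, we also define an error term
\[ \rho_n(\varphi)^2:=\sup_{k\in\Z,\ |k|>n^2}\ \frac{k^2}{n^4}\int_{\Sigma_k}n^{1-2\sigma}\,d\mu . \]
We will see that
\begin{equation}\label{rho}
\rho_n(\varphi)\ll n^{-\theta-3/2}\quad\text{if }\varphi(\C_0)\subset\C_\theta,\ \theta\ge 1/2.
\end{equation}
In particular $\rho_n(\varphi)\ll n^{-2}$ for every symbol. If $\Imag\varphi$ is bounded, then $\rho_n(\varphi)=0$ for large $n$. In what follows, indices that are not integers are to be rounded up.

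\begin{theorem}\label{main}
For every symbol $\varphi$ there is a constant $C$ such that the following holds for all $n\ge3$ and $0<\eps\le1$, with $L:=\log(n/\eps)$.
\begin{itemize}
\item[(a)] If $\alpha_n(\varphi)\le\eps$, then $a_{CnL}(\Cp)\le C\eps$.
\item[(b)] If $a_n(\Cp)\le\eps$, then $\alpha_{CnL^{11}}(\varphi)\le C(\eps+\rho_n(\varphi))$.
\item[(c)] On the Riemann hypothesis, the term $\rho_n$ can be omitted from (b).
\item[(d)] Unconditionally, for almost every $\lambda$ in $[1,2]$, part (b) holds without the term $\rho_n$ for the symbol $\varphi_\lambda:=1/2+\lambda(\varphi-1/2)$, with $C$ depending also on $\lambda$.
\end{itemize}
\end{theorem}

Thus, for every symbol and every $A>0$, there is a constant $C$ such that
\begin{equation}\label{twosided}
a_{Cn\log n}(\Cp)\ll\alpha_n(\varphi)+n^{-A}\qquad\text{and}\qquad \alpha_{Cn(\log n)^{11}}(\varphi)\ll a_n(\Cp)+n^{-2},
\end{equation}
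and in the situations of (c) and (d) we may replace $n^{-2}$ by $n^{-A}$.

We illustrate the theorem with the two examples from \cite{QS} mentioned above. For the linear symbols in $d$ variables, $\mu$ charges $O(\ell^{-1/2})$ Whitney boxes of height $\ell$ and $\mu(Q)\ll\ell(Q)^{(d+1)/2}$ \cite[Section 8]{QS}. Hence $\alpha_n\ll n^{-(d-1)/2}$, and (a) returns the upper bound $(n/\log n)^{-(d-1)/2}$ found there. For the unbounded symbol $\varphi(s)=\theta+(1+2^{-s})/(1-2^{-s})$ with $\theta>1/2$, the measure $\mu$ is the Cauchy distribution on the line $\sigma=\theta$. Then $\alpha_n\asymp n^{-\theta-1/2}$, and in view of \eqref{rho} we obtain $a_n(\Cp)=n^{-\theta-1/2}(\log n)^{O(1)}$.

Set $p(\varphi):=\inf\{p:\Cp\in S_p\}$ and $p^*(\varphi):=\inf\{p:\sum_n\alpha_n(\varphi)^p<\infty\}$. The exponent of convergence of a nonincreasing sequence $(x_n)$ is the reciprocal of $\liminf\log(1/x_n)/\log n$, so \eqref{twosided} has the following consequence.

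\begin{corollary}\label{exponent}
For every symbol, $p(\varphi)\le p^*(\varphi)\le\max(p(\varphi),1/2)$. We have $p(\varphi)=p^*(\varphi)$ if $p^*(\varphi)>1/2$, if $\Imag\varphi$ is bounded, or if the Riemann hypothesis holds.
\end{corollary}

For the trace class there is an exact criterion.

\begin{theorem}\label{trace}
Let $\varphi$ be a symbol. Then $\Cp$ is in $S_1$ if and only if $\mu$ has no mass on the line $\sigma=1/2$ and
\begin{equation}\label{tracesum}
\sum_{|I|\le1}\Big(\frac1{|I|}\int_{W_I}(2+|t|)^{1-2\sigma}\,d\mu\Big)^{1/2}<\infty .
\end{equation}
\end{theorem}

Apart from the factor $(2+|t|)^{1-2\sigma}$, this is Luecking's condition. Because of that factor, \eqref{tracesum} holds whenever $\varphi(\C_0)\subset\C_\theta$ for some $\theta>1/2$ (see Lemma~\ref{tails}). Such operators were shown to be Hilbert--Schmidt by Bayart \cite{Ba}.

Beyond the trace class, arithmetic enters. Given $1/2<\theta<A$ and a $1$-separated set $E\subset[1,\infty)$, consider the comb
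\[ \Omega_E:=\C_A\cup\bigcup_{\tau\in E}\{\sigma>\theta,\ |t-\tau|<1/4\}, \]
and set $\varphi_E(s):=\Psi(2^{-s})$, where $\Psi$ maps $\D$ conformally onto $\Omega_E$ and $\Psi(0)=A+1$.

\begin{theorem}\label{arith}
For every $0<p<1$ there are $\theta$, $A$, and a set $E$ of positive integers such that
\begin{itemize}
\item[(a)] $C_{\varphi_E}$ is in $S_p$;
\item[(b)] for almost every $\lambda$ in $[1,2]$, $C_{\varphi_{\lambda E}}$ is not in $S_p$;
\item[(c)] for every $\lambda$ in $[1,2]$, $\limsup_n n^{1/p}\alpha_n(\varphi_{\lambda E})>0$.
\end{itemize}
\end{theorem}

The combs $\Omega_{\lambda E}$ have congruent teeth, placed at comparable heights and carrying comparable masses. What distinguishes $\lambda=1$ is the behavior of $q^{i\tau}$ for small primes $q$ and $\tau$ in $E$. Parts (a) and (c) show also that some unbounded change of index is unavoidable in part (b) of Theorem~\ref{main}.

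Section~\ref{prelim} collects estimates for $\mu$ and tools from number theory. Section~\ref{method} contains the two lemmas on which all our lower bounds for $a_n(\Cp)$ rest. The three theorems are proved in Sections~\ref{proof1}, \ref{proof2}, and \ref{proof3}. In Section~\ref{proof3} we also show that an unconditional removal of $\rho_n$ would have a strong consequence for the distribution of $a\log m$ modulo $2\pi$. Section~\ref{conclusion} discusses what remains open.

\section{Preliminaries}\label{prelim}

\subsection{The pullback measure}
We write throughout $z:=s-1/2=x+it$, so that $x=\sigma-1/2$. Unless we say otherwise, implied constants depend at most on $c_1$, the constant term of $\varphi$.

The boundary function $\varphi^*(\chi):=\lim_{\sigma\to0^+}\sum_m c_m\chi(m)m^{-\sigma}$ exists for almost every character $\chi$ in $\T^\infty$, and its distribution $\mu$ satisfies $\|\Cp f\|^2=\int|f|^2d\mu$ for all Dirichlet polynomials $f$ \cite[Section 2]{BP1}. Hence $\Cp$ has the same approximation numbers as the embedding $J:\Ht\to L^2(\mu)$, defined on polynomials and extended by continuity. We write $J_\nu$ for the embedding into $L^2(\nu)$, and $J[\Omega]$ for $J$ followed by multiplication by the indicator of $\Omega$. For real $N\ge1$, we let $\Pi_N$ be the orthogonal projection onto the closed span of the functions $m^{-s}$ with $m\ge N$.

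\begin{lemma}\label{tails}
For $\ell>0$, $\tau\in\RR$, and $T>0$,
\[ \mu(\{x\le\ell,\ \tau\le t\le\tau+\ell\})\ll\frac{\ell(1+\ell)}{1+\tau^2}\qquad\text{and}\qquad\mu(\{|z|\ge T\})\ll\frac1T. \]
\end{lemma}

\begin{proof}
If $g$ is a rational function bounded on $\C_{1/2}$, then $g\circ\varphi$ is a bounded Dirichlet series in $\C_0$ with constant term $g(c_1)$ and boundary function $g\circ\varphi^*$. Thus $\int g\,d\mu=g(c_1)$. We apply this to $\ell/(z-i\tau+\ell)$ and $z/(z+T)$. Their real parts are nonnegative, and they are at least $1/5$ on the respective sets.
\end{proof}

In particular $\|\mu\|_{\mathcal C}<\infty$ and $\int_{\Sigma_k}4^{-x}d\mu\ll(1+k^2)^{-1}$. The latter bound gives \eqref{rho}, since $n^{-2x}\le n^{-2x_0}4^{x_0-x}$ for $n\ge2$ and $x\ge x_0:=\theta-1/2$.

\subsection{Tools from number theory}
The mean value theorem of Montgomery and Vaughan \cite{MV} states that
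\begin{equation}\label{MV}
\int_\tau^{\tau+T}\Big|\sum_m b_mm^{-it}\Big|^2dt\ll\sum_m(T+m)|b_m|^2 .
\end{equation}
The large sieve \cite[Chapter 7]{IK} states that if the real numbers $\xi_j$ are $\delta$-separated modulo $2\pi$ and $H\ge1$, then
\begin{equation}\label{sieve}
\sum_j\Big|\sum_{|k|\le H}b_ke^{ik\xi_j}\Big|^2\ll(H+\delta^{-1})\sum_k|b_k|^2 .
\end{equation}
The letters $q,q'$ always denote primes. By Ingham's theorem \cite{In}, the interval $(N,N+h]$ contains $\asymp h/\log N$ primes when $N$ is large and $N^{2/3}\le h\le N$. On the Riemann hypothesis, the explicit formula gives (cf. \cite[Section 5.7]{IK})
\begin{equation}\label{RH}
\sum_{q\le y}q^{i\tau}\log q=\frac{y^{1+i\tau}}{1+i\tau}+O\big(y^{1/2}\log^2(y(2+|\tau|))\big),\qquad y\ge2,\ \tau\in\RR .
\end{equation}

\subsection{Two embedding estimates}

\begin{lemma}\label{height}
If $T\ge1$ and $\nu$ is supported in $\{x\ge0,\ |z|\le2T\}$, then $\|J_\nu\Pi_T\|^2\ll\|T^{-2x}\nu\|_{\mathcal C}$. Moreover, $\|J[\{|z|>T\}]\|^2\ll1/T$.
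\end{lemma}

\begin{proof}
Let $f=\Pi_Tf$ be a polynomial. Then $T^zf$ is bounded in $\C_{1/2}$. By \eqref{MV}, the integral of $|f(1/2+it)|^2$ over any interval of length $T$ is $O(\|f\|^2)$. Hence $g:=T^zf\cdot T/(z+T)$ has norm $O(\|f\|)$ in the classical Hardy space $H^2(\C_{1/2})$. On the support of $\nu$ we have $|f|\le3T^{-x}|g|$, so the first claim follows from Carleson's embedding theorem \cite{Ca}.

The case $T=1$, a vertical translation, and Lemma~\ref{tails} give $\|J[\Sigma_k\cap\{x\le1\}]\|^2\ll(1+k^2)^{-1}$. We sum this over $|k|\ge T-2$. For $x>1$ we use the bound $|f(s)|^2\le\zeta(3)\|f\|^2$ and the second part of Lemma~\ref{tails}.
\end{proof}

\begin{lemma}\label{taylor}
Let $W$ be a Whitney box of height $\ell$, and let $N\ge1$. Then $J[W]\Pi_N=\sum_{j\ge0}R_j$, where $R_j$ has rank at most one and
\[ \|R_j\|\ll(4/5)^j\Big(\frac1\ell\int_WN^{-2x}\,d\mu\Big)^{1/2}. \]
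\end{lemma}

\begin{proof}
Let $w$ be the center of $W$. Set $r:=7\ell/10$ if $W$ is one of the boxes $W_I$, and $r:=1$ otherwise. Then $|s-w|\le4r/5$ on $W$, and $x\ge\ell/20$ on the disc $|s-w|\le r$. If $f=\Pi_Nf$, then on this disc
\[ |N^zf(s)|^2\le\|f\|^2\sum_{m\ge N}\frac1m\Big(\frac Nm\Big)^{2x}\le\Big(1+\frac1{2x}\Big)\|f\|^2\ll\frac{\|f\|^2}\ell . \]
Let $R_jf$ be $N^{-z}$ times the $j$th term of the Taylor series of $N^zf$ at $w$, restricted to $W$, and apply Cauchy's estimates.
\end{proof}

\section{A general method for lower bounds}\label{method}

\subsection{A Bessel system}
For a dyadic interval $I$ with $|I|\le1$ and left endpoint $t_I$, let $Q_I:=\{0\le x\le|I|,\ t\in I\}$, and let $H_I$ be the power of $2$ with $H_I\le2+|t_I|<2H_I$. The next lemma provides test functions at all heights simultaneously. The passage from integrals to Dirichlet series in its proof is the discretization used by Seip \cite{Se}.

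\begin{lemma}\label{bessel}
There are Dirichlet polynomials $u_I$ such that $U:(b_I)\mapsto\sum_Ib_Iu_I$ is bounded from $\ell^2$ to $\Ht$ and
\[ |u_I(s)|\gg|I|^{-1/2}H_I^{-x},\qquad s\in Q_I. \]
\end{lemma}

\begin{proof}
Fix a smooth function $\psi\ge0$, not identically zero, supported in $[1/2,1]$. With $\xi_I:=\log(100H_I)$, set
\[ \phi_I(\xi):=|I|^{1/2}\psi\big(|I|(\xi-\xi_I)\big)e^{it_I\xi},\qquad u_I(s):=\sum_mm^{-z}\int_{\log m}^{\log(m+1)}\phi_I(\xi)\,d\xi . \]
Only integers $m\ge100H_I$ contribute. Let $s$ be in $Q_I$, and let $\xi$ in $[\log m,\log(m+1)]$ be a point where $\phi_I\ne0$. The argument $t_I\xi-t\log m$ of $m^{-z}\phi_I(\xi)$ differs from the constant $(t_I-t)\xi_I$ by at most $|t_I-t|(\xi-\xi_I)+|t|/m\le1.02<\pi/3$. Also $m^{-x}\ge e^{-x\xi}\gg H_I^{-x}$. This proves the lower bound.

By the Cauchy--Schwarz inequality, the linear map that produces $u_I$ from $\phi_I$ is a contraction from $L^2(0,\infty)$ to $\Ht$. It therefore suffices to show that the Gram matrix of $(\phi_I)$ is bounded, and we may restrict attention to those $I$ for which $\log_2H_I$ has a given parity.

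Consider first the intervals with a fixed value of $H_I$. Functions with different $|I|$ have essentially disjoint supports. For $|I|=\ell$, the frequencies $t_I$ are distinct points of $\ell\Z$, so Bessel's inequality applies on an interval of length $2\pi/\ell$. Hence these diagonal blocks of the Gram matrix are uniformly bounded.

Now let $H_I=H\ge4H'$, where $H'=H_{I'}$, and write $\ell=|I|$, $\ell'=|I'|$, $\ell^+=\max(\ell,\ell')$. Then $|t_I-t_{I'}|\ge H/2$, and two integrations by parts give $|\langle\phi_I,\phi_{I'}\rangle|\ll(\ell\ell')^{1/2}\ell^+H^{-2}$. There are $O(HH'/(\ell\ell'))$ pairs with given $H,H',\ell,\ell'$, so the squares of these entries add up to $O((\ell^+)^2H'H^{-3})$. The supports meet only if $\ell^+/\min(\ell,\ell')\le2+2\log H$. Summing over $\ell,\ell'$, we get $O(H'H^{-3}\log H)$, which is summable over $H'<H$. Thus the rest of the Gram matrix is Hilbert--Schmidt.
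\end{proof}

\subsection{Exceptional heights}
The polynomials $u_I$ involve only integers $m$ larger than the height $H_I$. To make use of smaller integers, we associate with finite sets $\M\subset\mathbb N$ and $E\subset\RR$ the energy
\[ \En(E):=\sum_{\tau,\tau'\in E}\Big|\sum_{m\in\M}m^{i(\tau-\tau')}\Big|^2=\sum_{m,m'\in\M}\Big|\sum_{\tau\in E}(m/m')^{i\tau}\Big|^2 . \]
It increases with $E$. Such sums were studied by Heath-Brown \cite{HB}, and traces formed from the matrix $(m^{i\tau})$ are used by Guth and Maynard \cite{GM} to bound its largest singular value from above. We need many singular values to be bounded from below, and this leaves us free to choose $\M$.

\begin{lemma}\label{subspace}
Let $\M$ be a set of $P\ge1$ integers in $(N,(1+\delta)N]$, and suppose that $a_n(J)\le\eps$. Then there is a set $X\subset\RR$ with the following properties.
\begin{itemize}
\item[(a)] If $G$ is the union of the discs $|s-i\tau|<1/(4\delta)$ with $\tau$ in $\RR\setminus X$, then $\int_GN^{-2\sigma}d\mu\le16\eps^2$.
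\item[(b)] Every finite set $E\subset X$ satisfies $\En(E)\ge|E|^2P^2/(2n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify the span of the functions $m^{-s}$, $m\in\M$, with $\C^{\M}$. Evaluation at $s$ is then given by the vector $v_s:=(m^{-\overline s})_{m\in\M}$. There is a subspace $V$ of $\C^\M$ with $\dim V<n$ such that $J$ has norm at most $\eps$ on $\C^\M\ominus V$. Computing the Hilbert--Schmidt norm of this restriction, we find that
\begin{equation}\label{pca}
\int\dist(v_s,V)^2\,d\mu(s)\le P\eps^2 .
\end{equation}
Set $X:=\{\tau:\dist(v_{i\tau},V)\le\sqrt P/2\}$. If $s=i\tau+w$ with $\Real w\ge0$ and $|w|<1/(4\delta)$, then $|(m/N)^{-\overline w}-1|\le1/4$ for $m$ in $\M$. Hence $\|N^{\overline w}v_s-v_{i\tau}\|\le\sqrt P/4$. When $\tau$ is not in $X$, it follows that $\dist(v_s,V)\ge N^{-\sigma}\sqrt P/4$, and \eqref{pca} gives (a).

For (b), let $\pi_V$ be the orthogonal projection onto $V$ and $\Gamma:=\sum_{\tau\in E}\langle\,\cdot\,,v_{i\tau}\rangle v_{i\tau}$. Then $\|\Gamma\|_{S_2}^2=\En(E)$, and
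\[ \tfrac34P|E|\le\sum_{\tau\in E}\|\pi_Vv_{i\tau}\|^2=\tr(\pi_V\Gamma)\le\sqrt{n\,\En(E)}. \qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

\subsection{Proof of the estimate from above}
Suppose that $\alpha_n(\varphi)\le\eps$, and choose $F$ so that the expression in \eqref{alpha} is at most $2\eps^2$. Set $T:=(n/\eps)^2$ and $\Omega:=\{|z|\le T\}\setminus F$. Then
\[ J=J[F]+J[\{|z|>T\}\setminus F]+J[\Omega]\Pi_T+J[\Omega](\Pi_{n+1}-\Pi_T)+J[\Omega](1-\Pi_{n+1}). \]
By Lemma~\ref{taylor} with $N=1$, the first term is within $O(n(4/5)^{5L})=O(\eps)$ of an operator of rank $O(nL)$. By Lemma~\ref{height}, the second and third terms have norm $O(\eps)$. The square of the Hilbert--Schmidt norm of the fourth term is at most
\[ \sum_{n<m<T}\frac1m\int_{F^c}n^{-2x}\,d\mu\le4Ln\eps^2 , \]
so its approximation number of index $nL$ is at most $2\eps$. The last term has rank at most $n$. This proves (a).

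\subsection{Small Carleson squares}
In the rest of this section we assume that $a_n(J)\le\eps$. We construct the set $F$ in two steps.

\begin{lemma}\label{small}
There is a union $F_1$ of $O(nL)$ Whitney boxes such that $\mu(Q_I\setminus F_1)\ll\eps^2|I|$ for every dyadic interval $I$ with $|I|\le1/L$.
\end{lemma}

\begin{proof}
All intervals in this proof are dyadic and of length at most $1/L$. Let $\gamma:=K\eps^2$, where $K\ge1$ is a large constant; the constants $c$ and $C$ below do not depend on $K$. Call $I$ heavy if $\mu(Q_I)>\gamma|I|$. In that case $H_I\ll1/\eps$ by Lemma~\ref{tails}, so Lemma~\ref{bessel} gives
\begin{equation}\label{ularge}
|u_I|\ge c|I|^{-1/2}\quad\text{on }Q_I
\end{equation}
and $\|Ju_I\|\ge c\sqrt K\eps$. Along any sequence of distinct intervals, $u_I$ tends weakly to $0$, whence $\limsup\|Ju_I\|\le\|U\|\eps$. Thus there are only finitely many heavy intervals if $K$ is large.

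We go through the heavy intervals in order of increasing length and select some of them. Let $D_I$ be what is left of $Q_I$ after removing the squares $Q_{I'}$ for all selected $I'\subsetneq I$; we select $I$ if $\mu(D_I)>\gamma|I|$. Every interval that is not selected, heavy or not, then satisfies $\mu(D_I)\le\gamma|I|$. Let $R$ be the number of selected intervals. We claim that $R\ll n$.

For selected $I$, let $\nu_I$ be the multiple of $\mu|_{D_I}$ of mass $\gamma|I|$. These sets $D_I$ are disjoint, so $\nu:=\sum\nu_I\le\mu$. If $I'\subsetneq I$, then $D_I\cap Q_{I'}$ is empty when $I'$ is selected and is contained in $D_{I'}$ otherwise. Therefore $\|\nu_I\|_{\mathcal C}\ll\gamma$. Lemma~\ref{height} with $T=1$ gives, after a vertical translation, $\|J_{\nu_I}\|^2\le C\gamma$. The functions
\[ g_I:=(\gamma|I|)^{-1/2}\,\frac{u_I}{|u_I|}\,\mathbf 1_{D_I} \]
are orthonormal in $L^2(\nu)$. Consider the $R\times R$ matrix $\mathcal B:=(\langle J_\nu u_{I'},g_I\rangle)$, indexed by the selected intervals. By \eqref{ularge}, its diagonal entries are at least $c\sqrt\gamma$. Moreover,
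\[ \|\mathcal B\|_{S_2}^2\le\|U\|^2\sum_I\|J_\nu^*g_I\|^2\le CR\gamma\qquad\text{and}\qquad a_n(\mathcal B)\le\|U\|\,a_n(J_\nu)\le C\eps . \]
Consequently,
\[ cR\sqrt\gamma\le\tr\mathcal B\le\sum_ja_j(\mathcal B)\le C\sqrt{nR\gamma}+CR\eps . \]
We fix $K$ so large that the last term is at most half of the left-hand side, and the claim follows.

Now call $I$ bad if $\mu(Q_I)>2\gamma|I|$. A bad interval that is not selected has $\mu(Q_I\setminus D_I)>\gamma|I|$. It therefore contains a selected $I'$ with $\mu(Q_{I'})>\gamma|I|/R$, and then $|I|/|I'|\ll n/\eps^2$ by Lemma~\ref{tails}. Each $I'$ has $O(L)$ such ancestors, so there are $O(nL)$ bad intervals. Let $F_1$ be the union of the corresponding boxes $W_I$. Since $Q_I\setminus W_I$ consists of the squares over the two halves of $I$, induction over the bad intervals in order of increasing length gives $\mu(Q_I\setminus F_1)\le2\gamma|I|$ for all $I$.
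\end{proof}

\subsection{Horizontal strips}
Set
\[ N:=nL^9\qquad\text{and}\qquad w_k:=\int_{\Sigma_k}N^{-2x}\,d\mu . \]
Note that $\log N\ll L$ and that
\begin{equation}\label{far}
\int_{x>L}N^{-2x}\,d\mu\le e^{-2L}\le\eps^2 .
\end{equation}

\begin{lemma}\label{strips}
There is a set $Y$ of $O(N)$ integers such that
\[ \sum_{k\notin Y}w_k\ll N(\eps+\rho_n)^2 . \]
The term $\rho_n$ can be omitted on the Riemann hypothesis. For almost every $\lambda$ in $[1,2]$ it can be omitted for the symbol $\varphi_\lambda$, with constants depending on $\lambda$, when $n$ and $1/\eps$ are powers of $2$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Otherwise $\eps$ is bounded below, and $Y=\emptyset$ will do.

\emph{The general case.} Apply Lemma~\ref{subspace} with $\delta:=1/(12L)$ and with $\M$ the set of primes in $(N,(1+\delta)N]$. Since $\delta N\gg N^{8/9}$, Ingham's theorem gives $P\gg N/L^2$; in particular $P\ge4n$. The set $\Sigma_k\cap\{x\le L\}$ lies in the disc $|s-ik|<3L$. Hence part (a) of that lemma and \eqref{far} yield
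\begin{equation}\label{good}
\sum_{k\notin X}w_k\le17N\eps^2 .
\end{equation}
Let $H\ge1$, $E:=X\cap\Z\cap[-H,H]$, and $R:=|E|$. The fractions $q/q'$, with $q\ne q'$ in $\M$, are reduced and hence distinct. Their logarithms lie in $[-1,1]$ and are $(8N^2)^{-1}$-separated. By \eqref{sieve} and part (b) of Lemma~\ref{subspace},
\[ \frac{R^2P^2}{2n}\le\En(E)\le PR^2+C(H+N^2)R . \]
As $P\ge4n$, it follows that
\[ R\ll\frac{n(H+N^2)}{P^2}\ll nL^4+\frac Hn . \]
Thus $Y:=X\cap\Z\cap[-n^2,n^2]$ has $O(nL^4)$ elements. For $|k|>n^2$ we have $w_k\le\rho_n^2n^4/k^2$, so the remaining integers in $X$ contribute
\[ \ll\rho_n^2\sum_{j\ge0}4^{-j}(nL^4+2^jn)\ll N\rho_n^2 . \]

\emph{On the Riemann hypothesis.} Keep the same notation and take $H:=\eps^{-2}$. By \eqref{RH} and partial summation,
\[ \Big|\sum_{q\in\M}q^{i\tau}\Big|\ll\frac N{1+|\tau|}+N^{1/2}L^2,\qquad|\tau|\le2H . \]
Therefore
\[ R^2NL^5=\frac{R^2N^2}{nL^4}\ll\En(E)\ll RN^2+R^2NL^4 , \]
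which gives $R\ll nL^4$ when $L$ is large. We take $Y:=E$ and use \eqref{good}, together with the bound $\sum_{|k|>H}w_k\ll\eps^2$ from Lemma~\ref{tails}.

\emph{Dilates.} The pullback measure of $\varphi_\lambda$ is the image of $\mu$ under $z\mapsto\lambda z$, and the image of $\Sigma_k$ meets at most three of the strips $\Sigma_j$. In view of \eqref{far}, it suffices to prove the estimate for the numbers
\[ w_k(\lambda):=\int_{\Sigma_k\cap\{x\le L\}}N^{-2\lambda x}\,d\mu , \]
under the assumption $a_n(C_{\varphi_\lambda})\le\eps$. This time let $\delta:=1/(24L)$, and let $\M$ consist of all integers in $(N,(1+\delta)N]$, so that $P\asymp nL^8$.

Divide $[1,2]$ into $\lceil L^2\rceil$ equal intervals. If $\lambda$ lies in the one with left endpoint $\lambda_0$, then $w_k(\lambda)\asymp w_k(\lambda_0)$. The integers with $|k|>\eps^{-2}$ or $w_k(\lambda_0)\le\eps^4$ contribute $O(\eps^2)$ in all. We sort the others into $O(L)$ classes, on each of which $w_k(\lambda_0)$ varies by at most a factor $2$. For a class $E$ with $R$ elements, \eqref{MV} gives
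\[ \int_1^2\En(\lambda E)\,d\lambda\ll RP^2+\sum_{k\ne k'\in E}P\Big(1+\frac N{|k-k'|}\Big)\ll R^2P+RP^2L^2 . \]
For each integer $l$ there are $O(l)$ pairs $(n,1/\eps)$ of powers of $2$ with $l\le L<l+1$, and they give rise to $O(l^4)$ classes altogether. By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\lambda$ satisfies
\begin{equation}\label{generic}
\En(\lambda E)\le L^6(R^2P+RP^2L^2)
\end{equation}
for all classes, once $L$ is large enough.

Fix such a $\lambda$, use the classes belonging to its interval, and apply Lemma~\ref{subspace} to $\varphi_\lambda$. If at least half of $\lambda E$ lies in $X$, then $\En(\lambda E)\ge R^2P^2/(8n)\gg R^2PL^8$, and \eqref{generic} forces $R\ll P$. The union $Y$ of these classes has $O(PL)=O(N)$ elements. In each of the other classes, the integers $k$ with $\lambda k\notin X$ carry a fixed proportion of the sum of the $w_k(\lambda)$. The image of $\Sigma_k\cap\{x\le L\}$ lies in the disc $|s-i\lambda k|<6L$, so these integers contribute at most $16N\eps^2$ in total, by part (a) of Lemma~\ref{subspace}.
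\end{proof}

\subsection{Proof of the estimates from below}
We prove (b), (c), and (d) together. In (d) we may assume that $n$ and $1/\eps$ are powers of $2$, after increasing $n$ and $\eps$ by factors less than $2$; we then write $\mu$ for the pullback measure of $\varphi_\lambda$. Set $\eta:=\eps+\rho_n$ in case (b), and $\eta:=\eps$ in the other two cases.

By Lemma~\ref{strips}, the set $Y':=Y\cup\{k:w_k>\eta^2/L\}$ has $O(NL)$ elements. Let $\ell_0$ be the largest power of $2$ not exceeding $1/L$. Let $F$ consist of $F_1$ and of all Whitney boxes contained in the sets $\Sigma_k\cap\{\ell_0<x\le L+1\}$ with $k$ in $Y'$. This makes $O(NL^2)$ boxes.

Let $\nu$ be the restriction of $N^{-2x}\mu$ to $F^c\cap\{x\le L\}$. Lemma~\ref{small} gives $\nu(Q_I)\ll\eta^2|I|$ for $|I|\le\ell_0$. For dyadic $I\subset[k,k+1)$ with $|I|=\ell_0$ we have, moreover,
\[ \nu(\{s:\ t\in I\})\ll\eta^2\ell_0 . \]
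Indeed, the left-hand side equals $\nu(Q_I)$ if $k$ is in $Y'$, and it is at most $w_k\le\eta^2/L$ otherwise. These two bounds show that $\|\nu\|_{\mathcal C}\ll\eta^2$. The total mass of $\nu$ is
\[ \ll|Y'|\eta^2+\sum_{k\notin Y}w_k\ll NL\eta^2 . \]
By \eqref{far}, the region $x>L$ adds at most $\eps^2$ to the Carleson norm and to the mass. Hence $\alpha_m\ll\eta$ for $m\ge CNL^2=CnL^{11}$, and Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{trace}}\label{proof2}

Set
\[ h_I(N):=\Big(\frac1{|I|}\int_{W_I}N^{-2x}\,d\mu\Big)^{1/2}, \]
so that \eqref{tracesum} is equivalent to $\sum_Ih_I(H_I)<\infty$.

\subsection{Necessity}
Suppose that $J$ is in $S_1$. Then $\sum_m\int m^{-2\sigma}d\mu=\|J\|_{S_2}^2$ is finite, so $\mu$ has no mass on the line $\sigma=1/2$. For each $I$ with $\mu(W_I)>0$, let $g_I$ be the function $u_I\mathbf 1_{W_I}$, normalized in $L^2(\mu)$. These functions are orthonormal, and Lemma~\ref{bessel} gives
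\[ \sum_Ih_I(H_I)\ll\sum_I\langle Ju_I,g_I\rangle\le\|JU\|_{S_1}<\infty . \]

\subsection{Sufficiency}
Writing an operator as the sum of its restrictions to the basis vectors $m^{-s}$, we see that $\|J[\{x>1\}]\|_{S_1}\le\sum_m m^{-3/2}$. Since $\mu$ has no mass on the line $x=0$, it remains to sum the trace norms of the operators $J[\Omega_H]$, where $H=2,4,8,\ldots$ and $\Omega_H$ is the union of the boxes $W_I$ with $H_I=H$.

Take $N:=H/(\log H)^4$ when $H$ is large, and $N:=1$ for the finitely many other values of $H$. We have $\mu(\Omega_H)\ll1/H$ by Lemma~\ref{tails}, and so
\[ \|J[\Omega_H](1-\Pi_N)\|_{S_1}\ll\sum_{m<N}(mH)^{-1/2}\ll(\log H)^{-2}, \]
which is summable over $H$. By Lemma~\ref{taylor},
\[ \|J[\Omega_H]\Pi_N\|_{S_1}\ll\sum_{H_I=H}h_I(N). \]
We have $h_I(N)\ll h_I(H)$ for the small values of $H$. The same holds when $H$ is large and $|I|\le1/\log\log H$, because then $(H/N)^{2x}\le e^8$ on $W_I$. For large $H$ there are $O(H\log\log H)$ other intervals. By Lemma~\ref{tails}, each of them has $h_I(N)\ll H^{-1}N^{-1/(2\log\log H)}$, so together they contribute $O((\log H)^{-2})$. This completes the proof.

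\section{Comb domains and proof of Theorem~\ref{arith}}\label{proof3}

\subsection{Blocks of teeth}
Fix $0<p<1$ and $1/2<\theta<1/p-1/2$. Set $A:=2/p$ and $\kappa:=1/p+1/2-\theta>1$. In this section constants may depend on $p$ and $\theta$, but not on the set $E$.

The pullback measure $\mu$ of $\varphi_E$ is the harmonic measure of $\Omega_E$ at $A+1$. It is carried by the line $\sigma=A$ and the teeth $i\tau+D$, $\tau\in E$, where $D:=\{\theta\le\sigma<A,\ |t|\le1/4\}$. We call the left side of a tooth its tip. Then
\begin{equation}\label{tooth}
\tau^{-2}\ll\mu(\text{tip of }i\tau+D)\le\mu(i\tau+D)\ll\tau^{-2}.
\end{equation}
The upper bound comes from Lemma~\ref{tails}. For the lower bound, comparison with the half-strip $\{\sigma>\theta,\ |t-\tau|<1/4\}$ shows that the harmonic measure of the tip is $\gg1$ at the points $A+it$ with $|t-\tau|\le1/8$. We then use the Poisson integral in $\C_A$.

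A \emph{block} is a subset $B$ of $E$ with $R$ elements, contained in $[T,2T]$, where $T:=R^\kappa$. Let $J_B$ be the part of $J$ corresponding to its teeth. By \eqref{tooth} these have total mass $O(R^{2\theta-2/p})$, whence
\begin{equation}\label{columns}
\sum_{m\ge M}\|J_B(m^{-s})\|^2\ll R^{1-2/p}(M/R)^{1-2\theta},\qquad M\ge1/2 .
\end{equation}
We rescale the approximation numbers by setting $\beta(u):=R^{1/p}a_{uR}(J_B)$, so that
\begin{equation}\label{profile}
\|J_B\|_{S_r}^r=R^{1-r/p}\int_0^\infty\beta(u)^r\,du,\qquad r>0 .
\end{equation}

Fix $1/2<\theta'<\theta$ and divide $D$ into finitely many pieces of diameter less than $(\theta-\theta')/2$. Using Taylor polynomials on each piece, we obtain for each $K\ge1$ a space $Z_K$ of functions on $D$, of dimension at most $K$, with the following property: for every $y\ge1$, the function $w\mapsto y^{-w}$ is uniformly within $O(e^{-cK}y^{-\theta'})$ of an element of $Z_K$. Given $M\ge1$ and $m>M$, let $g_m$ be this element for $y=m/M$. On the tooth $i\tau+D$, write $s=i\tau+w$ and make the replacement
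\begin{equation}\label{replace}
m^{-s}\ \longrightarrow\ m^{-i\tau}M^{-w}g_m(w).
\end{equation}
Done for all $m>M$, this changes $J_B$ by an operator whose squared Hilbert--Schmidt norm is $O(R^{1-2/p}(M/R)^{1-2\theta}e^{-2cK})$.

With $M=R$, the new operator has rank at most $(K+1)R$, so $\beta(K+2)\ll e^{-cK}$. On the other hand, \eqref{columns} with $M=k/2$ gives $a_k(J_B)\ll R^{-1/p}(k/R)^{-\theta}$. Thus, with a new constant $c>0$,
\begin{equation}\label{majorant}
\beta(u)\ll u^{-\theta}e^{-cu}.
\end{equation}

\subsection{Proof of part (a)}

\begin{lemma}\label{bohr}
Let $0<\eta<1$. For every sufficiently large $R$ there is a set $B$ of $R$ integers in $[T,2T]$ such that $\beta(4\eta)\le\eta$ whenever $E$ contains $B$.
\end{lemma}

\begin{proof}
Let $b$, $K$, and $y$ be large constants. Since $T/R=R^{\kappa-1}$, the pigeonhole principle provides, for large $R$, a set $B$ and a number $\tau_0$ such that $|q^{i\tau}-q^{i\tau_0}|\le(\log R)^{-2}$ for all $\tau$ in $B$ and all primes $q\le y$.

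Set $M:=\eta R$. We approximate $J_B$ by keeping the images of $m^{-s}$ for $m\le M$ and discarding those for $m>bR$. For the remaining $m$, write $m=m_1m_2$, where $m_1$ is composed of primes $q\le y$ and $m_2$ of primes $q>y$. Then $m^{-i\tau}=m_1^{-i\tau_0}m_2^{-i\tau}+O(1/\log R)$ for $\tau$ in $B$. Combining this with \eqref{replace}, we replace $m^{-s}$ by $m_1^{-i\tau_0}m_2^{-i\tau}M^{-w}g_m(w)$. By \eqref{columns}, the squared Hilbert--Schmidt norm of the total error is
\[ \ll R^{1-2/p}\Big(b^{1-2\theta}+\eta^{1-2\theta}\big(e^{-2cK}+(\log R)^{-2}\big)\Big). \]
We fix $b$ and $K$ so that this is at most $\eta^3R^{1-2/p}$ for large $R$. For large $R$, the number of possible $m_2$ is at most $2bR\prod_{q\le y}(1-1/q)$, and we fix $y$ so that this is at most $\eta R/K$. The approximating operator then has rank at most $2\eta R$, and the lemma follows.
\end{proof}

Since $p\theta<1$, Lemma~\ref{bohr} and \eqref{majorant} show that $\int\beta^p$ can be made arbitrarily small. By \eqref{profile}, we may choose blocks $B_j$ of sizes $R_j$, with $T_{j+1}>4T_j$, such that $\|J_{B_j}\|_{S_p}^p\le2^{-j}$ for $E:=\bigcup_jB_j$. The functional $\|\cdot\|_{S_p}^p$ is subadditive for $p\le1$ \cite{Mc}. The line $\sigma=A$ therefore contributes at most $\sum_m m^{-pA}<\infty$, and $J$ is in $S_p$.

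\subsection{Proof of parts (b) and (c)}
Let $B=B_j$, $R=R_j$, and $\delta:=1/(4\theta+4)$. Let $\M$ be the set of integers in $(R,(1+\delta)R]$. Consider the sum $\sum_{m\in\M}m^{i\lambda\Delta}$ for a positive integer $\Delta$ and $1\le\lambda\le2$. If $\Delta\le R$, it is $O(R/\Delta)$ by the Kusmin--Landau inequality \cite[Chapter 8]{IK}. If $\Delta>R$, its mean square in $\lambda$ is $O(R)$ by \eqref{MV}. Hence $\int_1^2\En(\lambda B)\,d\lambda\ll R^3$. By Fatou's lemma, for almost every $\lambda$ there is a constant $C_\lambda$ such that $\En(\lambda B_j)\le C_\lambda R_j^3$ for infinitely many $j$.

For such $j$, apply Lemma~\ref{subspace} to $\varphi_{\lambda E}$ with $N=R$, $n=\lfloor c_\lambda R\rfloor$, and $\eps=a_n(C_{\varphi_{\lambda E}})$. If $c_\lambda$ is small, part (b) of the lemma shows that less than half of $\lambda B$ lies in $X$. The tips of the other teeth of $\lambda B$ lie in $G$, so part (a) of the lemma and \eqref{tooth} give
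\[ a_n(C_{\varphi_{\lambda E}})^2\gg R^{-2\theta}\cdot RT^{-2}=R^{-2/p}. \]
Thus $na_n^p$ does not tend to $0$, which proves (b).

A Whitney box meets at most two teeth. A union of $n=\lfloor R/4\rfloor$ boxes therefore misses at least half of the tips of $\lambda B$, and the second term in \eqref{alpha} is $\gg R^{-2/p}$. This proves (c).

\subsection{A Diophantine consequence}
The same construction indicates why some input from number theory is needed in part (c) of Theorem~\ref{main}.

\begin{theorem}\label{converse}
Suppose that $p(\varphi)=p^*(\varphi)$ for every symbol. Let $b>0$ and $0<\eta<1$. Then, for all large $N$ and all real $a$ with $1\le a\le N^b$, the points $m^{ia}$, $m\le N$, cannot be covered by $N^{1-\eta}$ arcs of length $1/N$.
\end{theorem}

\begin{proof}
Assume that such coverings exist for arbitrarily large $N$. Take $\theta=1$, and take $p$ so small that $\kappa\ge2b+1$. Set $R:=\lceil N^{1-\eta/2}\rceil$ and $M:=N^{1-\eta}$. Then $B:=\{T+ka:1\le k\le R\}$ is $1$-separated and lies in $[T,2T]$.

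We approximate $J_B$ as before, keeping $m\le M$ and discarding $m>N$. For $M<m\le N$, let $\omega$ be the center of an arc containing $m^{ia}$, so that $m^{-ika}=\omega^{-k}+O(R/N)$. We use this together with \eqref{replace}, taking for $K$ a large multiple of $\log N$. The resulting operator has rank $O(M\log N)$. The squared Hilbert--Schmidt norm of the error is
\[ \ll R^{1-2/p}\Big(\frac RN+\frac RM\cdot\frac{R^2}{N^2}\Big)\ll R^{1-2/p}N^{-\eta/2}. \]
Hence $\beta(u)\ll N^{-\eta/8}$ for $u\ge N^{-\eta/4}$. With \eqref{majorant}, this gives $\int\beta^r\ll R^{-c'}$ for some $c'>0$, uniformly for $3p/4\le r\le p$. By \eqref{profile}, $\|J_B\|_{S_r}\to0$ for some fixed $r<p$ in this range. A sufficiently sparse union $E$ of such blocks then satisfies $p(\varphi_E)\le r$. But the proof of part (c) of Theorem~\ref{arith} shows that $p^*(\varphi_E)\ge p$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

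The proofs of Theorems~\ref{main} and \ref{trace} use nothing about $\mu$ beyond Lemma~\ref{tails}. In this way they avoid the general Carleson measure problem for $\Ht$. The number of variables in the Bohr lift matters only through the way in which $\mu$ is spread over the Whitney boxes.

We have not been able to remove $\rho_n$ unconditionally for all symbols, and we do not know an unconditional proof of the conclusion of Theorem~\ref{converse}. A weaker hypothesis than Riemann's gives a partial result. If $\zeta(s)\ne0$ for $\sigma>\Theta$, where $1/2\le\Theta<1$, then \eqref{RH} holds with $y^\Theta$ in place of $y^{1/2}$. The proof of part (c) of Theorem~\ref{main}, with $N$ defined by $N^{2-2\Theta}=nL^9$, then yields $p^*(\varphi)\le p(\varphi)/(2-2\Theta)$. The value $\Theta=7/8$ announced in \cite{OAI} would thus give $p(\varphi)\le p^*(\varphi)\le4p(\varphi)$ for every symbol. None of our theorems depends on that preprint.

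Finally, the exponent $11$ has not been optimized, and it would be interesting to find the true size of the loss exhibited in Theorem~\ref{arith}. When $\log(1/a_n(\Cp))$ grows like a power of $n$, the powers of $L$ are no longer negligible, and Theorem~\ref{main} does not determine the rate of decay.

\end{document}
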